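\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\mathrm{H}}}
\newcommand{\AP}{\mathcal{A}^+_{\mathrm{H}}}
\newcommand{\OP}{\Omega^+_{\mathrm{H}}}
\newcommand{\QP}{(Q^\downarrow)^+_{\mathrm{H}}}
\newcommand{\Scal}{\mathcal{N}_\omega}
\newcommand{\States}{\mathcal{S}}
\newcommand{\PureStates}{\mathcal{S}_{\mathrm{p}}}
\newcommand{\Characters}{\mathcal{M}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\abs}[1]{\lvert #1\rvert}
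\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\skal}[2]{\langle\, #1 \,|\, #2 \,\rangle}
\DeclareMathOperator{\RE}{Re}

\title{An Elementary Proof that Pure States are Characters\\
under a Stieltjes Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A theorem of Sch\"otz says that the pure states of a commutative, downwards closed
  abstract $O^*$-algebra with sufficiently many Stieltjes states are exactly its
  characters. We give a short and self-contained proof. It uses the Hahn--Banach theorem
  and one estimate for polynomials in a single variable, and it needs no completions,
  no self-adjoint operators and no measures.
\end{abstract}

\section{Introduction}

Consider a commutative $^*$-algebra $\A$ together with a convex set of normalized
positive linear functionals, its \emph{states}. The extreme points of this set are the
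\emph{pure states}, and its multiplicative elements are the \emph{characters}.
Characters are always pure, and one asks when there are no further pure states.

For Banach $^*$-algebras, Bucy and Maltese \cite{BM} gave a direct proof that there are
none. M.~Sch\"otz (\cite{S}, Theorem~5.17) reached the same conclusion for algebras with
unbounded elements, assuming that a dense part of the algebra is dominated by products
of elements whose moments grow slowly enough. His proof takes place in the closed GNS
representation. It extends the Masson--McClary criterion \cite{MM} for essential
self-adjointness to such products, identifies the domain of the representation, and shows
that certain bounded operators leave this domain invariant. Applied to inverses, this
produces functionals below a given state. Applied to square roots, it gives a regularity
result which is needed to see that these functionals have the required order properties.

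Theorem~\ref{theorem:main} below is the same statement, and our proof uses none of these
constructions. The saving comes from using purity \emph{before} products or dominated
elements are considered. We show that a single positive element $q$ with slowly growing
moments acts as a scalar under a pure state $\omega$, which means that
$\omega(qb)=\omega(q)\,\omega(b)$ for all $b\in\A$. Products of scalars are scalars.
A positive element dominated by a scalar has exponentially bounded moments, so it is a
scalar by the same result. Density then finishes the proof. To treat the single element
$q$, we divide $\omega$ by $\Unit+(q+\Unit)^2$ using the Hahn--Banach theorem. The quotient
is positive for the given order by construction, so regularity is never an issue.

Both tools have predecessors. The division in Proposition~\ref{proposition:cancel} is an
instance of M.~Riesz's extension argument. The idea that pure states are multiplicative
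when suitable factors can be cancelled from inequalities appears in later work of
Sch\"otz on radical ordered $^*$-algebras (\cite{SGN}, Section~5) and in the work on
localizable cones in \cite{SS} and \cite{SR}. There, cancellation is a hypothesis on the
algebra. Here it is derived from the growth condition, for one state and one element at a
time. The approximation in Lemma~\ref{lemma:approx} is a form of the classical Carleman
criterion for Stieltjes moment sequences (see \cite{C}, \cite{Wo} and \cite{MM}), and its
reduction to a Jacobi matrix is classical too. We prove it in full, by a discrete version
of Wienholtz's cut-off argument \cite{Wi}; see \cite{J}, Section~V, for related results on
positive operators.

Section~\ref{sec:defs} recalls the setting of \cite{S}. Section~\ref{sec:algebra} shows that
characters are pure and contains the Hahn--Banach argument. Section~\ref{sec:stieltjes}
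brings in the growth condition and ends with the theorem.

\medskip\noindent
\textbf{Notation}: All $^*$-algebras are complex, associative and commutative, with a unit
$\Unit$. We write $\AH$ for the real vector space of Hermitian elements of $\A$.
Sesquilinear forms are linear in their second argument.

\section{Abstract $O^*$-algebras}\label{sec:defs}

The definitions in this section and in Section~\ref{sec:stieltjes} are those of \cite{S},
specialized to commutative algebras.

\begin{definition}
  A $^*$-algebra $\A$ is \emph{quasi-ordered} if $\AH$ carries a reflexive and transitive
  relation $\lesssim$ such that $0\lesssim\Unit$, and such that $a\lesssim b$ implies
  $a+c\lesssim b+c$ and $d^*ad\lesssim d^*bd$ for all $c\in\AH$ and $d\in\A$.
  We put $\AP:=\{a\in\AH \mid a\gtrsim 0\}$. A linear functional on $\A$ is \emph{positive}
  if it is real on $\AH$ and non-negative on $\AP$.
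\end{definition}

The set $\AP$ is a convex cone that contains every $d^*d$. It spans $\A$, since
$4a=(a+\Unit)^2-(a-\Unit)^2$ for $a\in\AH$. A positive linear functional $\omega$ defines
a seminorm $\norm{a}_\omega:=\omega(a^*a)^{1/2}$ and satisfies the Cauchy--Schwarz
inequality
\begin{equation}\label{eq:cs}
  \abs{\omega(a^*b)}\le\norm{a}_\omega\norm{b}_\omega\,.
\end{equation}
In particular, $\omega(\Unit)=0$ forces $\omega=0$. For $b\in\A$, the functional
$b\acts\omega\colon a\mapsto\omega(b^*ab)$ is positive as well.

\begin{definition}
  An \emph{abstract $O^*$-algebra} $(\A,\Omega)$ consists of a quasi-ordered $^*$-algebra
  $\A$ and a vector space $\Omega$ of linear functionals on $\A$ with the following
  properties, where $\OP$ denotes the set of positive functionals in $\Omega$:
  \begin{itemize}
    \item $\Omega$ is spanned by $\OP$ and is stable under
      $\omega\mapsto\omega(b\,\cdot\,)$ for every $b\in\A$.
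    \item If $a\in\AH$ and $\omega(a)\ge0$ for all $\omega\in\OP$, then $a\in\AP$.
  \end{itemize}
  It is \emph{downwards closed} if $\OP$ contains each positive linear functional $\rho$
  on $\A$ for which $\omega-\rho$ is positive for some $\omega\in\OP$. The seminorms
  $\norm{\,\cdot\,}_\omega$ with $\omega\in\OP$ define the \emph{strong topology} on $\A$.
\end{definition}

\begin{definition}
  The \emph{states} of $(\A,\Omega)$ form the convex set
  $\States(\A,\Omega):=\{\omega\in\OP\mid\omega(\Unit)=1\}$. We write
  $\PureStates(\A,\Omega)$ for the set of its extreme points, the \emph{pure states}, and
  $\Characters(\A,\Omega)$ for the set of its multiplicative elements, the
  \emph{characters}.
\end{definition}

\section{Algebraic properties}\label{sec:algebra}

For a state $\omega$, we collect the elements that act as scalars in the set
\begin{equation*}
  \Scal:=\{\,a\in\A\mid\omega(ab)=\omega(a)\,\omega(b)\text{ for all }b\in\A\,\}\,.
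\end{equation*}
Thus $\omega$ is a character exactly if $\Scal=\A$. The first two facts are standard
(compare \cite{S}, Section~3).

\begin{lemma}\label{lemma:scalars}
  For every state $\omega$ of an abstract $O^*$-algebra $(\A,\Omega)$, the set $\Scal$ is a
  unital subalgebra of $\A$. It is closed for $\norm{\,\cdot\,}_\omega$, hence strongly
  closed.
\end{lemma}
\begin{proof}
  The set $\Scal$ contains $\Unit$ and is the common kernel of the linear functionals
  $a\mapsto\omega(ab)-\omega(a)\,\omega(b)$, which are
  $\norm{\,\cdot\,}_\omega$-continuous by \eqref{eq:cs}. For $a,a'\in\Scal$ and $b\in\A$
  we have $\omega(aa'b)=\omega(a)\,\omega(a')\,\omega(b)=\omega(aa')\,\omega(b)$.
\end{proof}

\begin{proposition}\label{proposition:easy}
  Every abstract $O^*$-algebra satisfies
  $\Characters(\A,\Omega)\subseteq\PureStates(\A,\Omega)$.
\end{proposition}
\begin{proof}
  Suppose that a character $\omega$ equals $\lambda\rho_1+(1-\lambda)\rho_2$ with states
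  $\rho_1,\rho_2$ and $0<\lambda<1$. For $a\in\A$ put $c:=a-\omega(a)\Unit$. Then
  $\omega(c^*c)=0$, so $\rho_j(c^*c)=0$ for $j=1,2$. Now \eqref{eq:cs} gives
  $\rho_j(c)=0$, that is, $\rho_j(a)=\omega(a)$.
\end{proof}

The next proposition is the only place where purity and downwards closedness enter.

\begin{proposition}\label{proposition:cancel}
  Let $\omega$ be a pure state of a downwards closed abstract $O^*$-algebra
  $(\A,\Omega)$, and let $h=\Unit+d^2$ with $d\in\AH$. Suppose that
  \begin{equation}\label{eq:cancel}
    hx\gtrsim0\quad\Longrightarrow\quad\omega(x)\ge0\qquad\text{for all }x\in\AH\,.
  \end{equation}
  Then $h\in\Scal$.
\end{proposition}
\begin{proof}
  For $y\in\AH$ define
  \begin{equation*}
    P(y):=\inf\{\,\omega(x)\mid x\in\AH,\ y\lesssim hx\,\}\,.
  \end{equation*}
  To see that $P(y)$ is finite, put $s:=\Unit+y^2$. As
  $s\mp y=(y\mp\frac12\Unit)^2+\frac34\Unit$ and $hs-s=dsd$, we have
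  $\pm y\lesssim s\lesssim hs$. So $x=s$ is admissible, and every admissible $x$ satisfies
  $h(x+s)\gtrsim y-y=0$, whence $\omega(x)\ge-\omega(s)$ by \eqref{eq:cancel}.

  Since $\AP$ is a convex cone, $P$ is sublinear. By the Hahn--Banach theorem there is a
  real linear functional $\rho$ on $\AH$ with $\rho(y)\le P(y)$ for all $y$. Extend it
  complex-linearly to $\A$. From $\rho(\pm hx)\le P(\pm hx)\le\pm\omega(x)$ for $x\in\AH$
  we obtain
  \begin{equation}\label{eq:divide}
    \rho(hb)=\omega(b)\qquad\text{for all }b\in\A\,.
  \end{equation}
  For $y\in\AP$, the choice $x=0$ shows that $\rho(-y)\le P(-y)\le0$, so $\rho$ is
  positive. Then $\omega-\rho=d\acts\rho$ is positive too, and both functionals lie in
  $\OP$ by downwards closedness.

  We claim that $\rho=\lambda\omega$ for $\lambda:=\rho(\Unit)\in[0,1]$. If $\lambda=0$ or
  $\lambda=1$, then $\rho$ or $\omega-\rho$ vanishes at $\Unit$ and is therefore zero.
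  Otherwise $\omega$ is a proper convex combination of the states $\rho/\lambda$ and
  $(\omega-\rho)/(1-\lambda)$, and the claim follows from purity. So \eqref{eq:divide}
  reads $\lambda\,\omega(hb)=\omega(b)$. Taking $b=\Unit$ gives $\lambda\,\omega(h)=1$,
  and hence $\omega(hb)=\omega(h)\,\omega(b)$ for all $b\in\A$.
\end{proof}

\section{Stieltjes states}\label{sec:stieltjes}

Let $\phi$ be a positive linear functional with $\phi(\Unit)=1$, and let $q\in\AP$. The
moments $m_n:=\phi(q^n)$ are non-negative and satisfy $m_n^2\le m_{n-1}m_{n+1}$ for
$n\ge1$. This is the Cauchy--Schwarz inequality for the form $\phi(a^*b)$ if $n$ is odd,
and for the form $\phi(a^*qb)$ if $n$ is even. So either $m_n=0$ for all $n\ge1$, or
$m_n>0$ for all $n$. In the second case the quotients $m_n/m_{n-1}$ are non-decreasing,
and so are their geometric means $m_n^{1/n}$. The growth condition of interest is
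\begin{equation}\label{eq:stieltjes}
  m_1=0\qquad\text{or}\qquad\sum_{n=1}^\infty m_n^{-1/(2n)}=\infty\,.
\end{equation}

\begin{definition}
  A state $\omega$ of an abstract $O^*$-algebra $(\A,\Omega)$ is a \emph{Stieltjes state
  for} $q\in\AP$ if the numbers $m_n=(b\acts\omega)(q^n)$ satisfy \eqref{eq:stieltjes}
  whenever $b\in\A$ and $\norm{b}_\omega=1$.
\end{definition}

We will use Carleman's inequality for positive numbers $x_1,x_2,\dots$:
\begin{equation}\label{eq:carleman}
  \sum_{n=1}^\infty(x_1\cdots x_n)^{1/n}
  \le\sum_{n=1}^\infty\frac{\E}{n(n+1)}\sum_{k=1}^n kx_k
  =\E\sum_{k=1}^\infty x_k\,.
\end{equation}
The first step compares the geometric and arithmetic means of $x_1,2x_2,\dots,nx_n$ and
uses $(n+1)^n/n!=\prod_{k=1}^n(1+1/k)^k\le\E^n$.

\begin{lemma}\label{lemma:approx}
  Let $\phi$ be a positive linear functional on a quasi-ordered $^*$-algebra $\A$ with
  $\phi(\Unit)=1$, and let $q\in\AP$ have moments $m_n=\phi(q^n)$ satisfying
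  \eqref{eq:stieltjes}. Put $z:=-1+\I$. Then there is a sequence $(a_k)$ in $\A$ with
  $\norm{\Unit-(q-z\Unit)\,a_k}_\phi\to0$.
\end{lemma}
\begin{proof}
  Equip $\CC[t]$ with the form $\skal{f}{g}:=\phi\big(f(q)^*g(q)\big)$ and its seminorm
  $\norm{\,\cdot\,}$. Multiplication by $t$ is symmetric, and $\skal{f}{tf}\ge0$ for all
  $f$. It suffices to find polynomials $r$ with $r(z)=1$ and $\norm{r}$ arbitrarily small,
  because $1-r$ is then divisible by $t-z$.

  If some non-zero polynomial has seminorm $0$, choose one of least degree. It does not
  vanish at $z$, since $\norm{(t-z)g}^2=\norm{(t+1)g}^2+\norm{g}^2$ for all $g$. So a
  scalar multiple of it serves as $r$.

  Otherwise the form is an inner product. In particular $m_2>0$, so the series in
  \eqref{eq:stieltjes} diverges. Orthonormalizing $1,t,t^2,\dots$ gives real polynomials
  $p_0=1,p_1,p_2,\dots$ with leading coefficients $\kappa_n>0$. The real symmetric matrix
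  $J_{jk}:=\skal{p_j}{tp_k}$ is tridiagonal because $tp_k$ has degree $k+1$. Its entries
  $\beta_n:=J_{n,n-1}=\kappa_{n-1}/\kappa_n$ satisfy
  $\beta_1\cdots\beta_n=\kappa_n^{-1}=\skal{p_n}{t^n}\le m_{2n}^{1/2}$. By
  \eqref{eq:carleman} and the monotonicity of $m_n^{1/n}$,
  \begin{equation}\label{eq:beta}
    \E\sum_{n=1}^\infty\beta_n^{-1/2}
    \ge\sum_{n=1}^\infty m_{2n}^{-1/(4n)}
    \ge\frac12\sum_{n=2}^\infty m_n^{-1/(2n)}=\infty\,.
  \end{equation}

  Put $u_n:=p_n(z)$ and $S_N:=\sum_{n=0}^N\abs{u_n}^2$. The polynomial
  $r:=S_N^{-1}\sum_{n=0}^N\overline{u_n}\,p_n$ has $r(z)=1$ and $\norm{r}^2=1/S_N$, so it
  remains to show that $S_N\to\infty$. Evaluating $tp_j=\sum_kJ_{jk}p_k$ at $z$ shows that
  the symmetric matrix $w_{jk}:=J_{jk}\RE(\overline{u_j}u_k)$ has row sums
  $\sum_kw_{jk}=\RE(z)\abs{u_j}^2=-\abs{u_j}^2$. Fix $N\ge1$ and define
  \begin{equation*}
    \chi_j:=\sum_{j<n\le N}\beta_n^{-1/2}\qquad\text{and}\qquad
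    f:=\sum_{j\ge0}\chi_ju_jp_j\,.
  \end{equation*}
  Then $\chi_j=0$ for $j\ge N$, so all sums below are finite, and
  $\beta_n(\chi_{n-1}-\chi_n)^2=1$ for $1\le n\le N$. Using $u_0=1$ in the last step, we get
  \begin{align*}
    0\le\skal{f}{tf}=\sum_{j,k}w_{jk}\chi_j\chi_k
    &=\sum_{j,k}w_{jk}\chi_j^2-\frac12\sum_{j,k}w_{jk}(\chi_j-\chi_k)^2\\
    &=-\sum_j\chi_j^2\abs{u_j}^2-\sum_{n=1}^N\RE(\overline{u_{n-1}}\,u_n)
    \;\le\;-\chi_0^2+S_N\,.
  \end{align*}
  Thus $S_N\ge\big(\sum_{n=1}^N\beta_n^{-1/2}\big)^2$, which tends to infinity by
  \eqref{eq:beta}.
\end{proof}

This approximation supplies the hypothesis of Proposition~\ref{proposition:cancel}:

\begin{proposition}\label{proposition:scalar}
  Let $\omega$ be a pure state of a downwards closed abstract $O^*$-algebra
  $(\A,\Omega)$. If $\omega$ is a Stieltjes state for $q\in\AP$, then $q\in\Scal$.
\end{proposition}
\begin{proof}
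  With $z=-1+\I$ as before, we check \eqref{eq:cancel} for
  \begin{equation*}
    h_q:=\Unit+(q+\Unit)^2=(q-z\Unit)^*(q-z\Unit)\,.
  \end{equation*}
  Let $x\in\AH$ satisfy $h_qx\gtrsim0$. Put $\gamma:=(1+\omega(x^2))^{1/2}$,
  $b:=(x+\I\Unit)/\gamma$ and $\phi:=b\acts\omega$. As $\norm{b}_\omega=1$,
  Lemma~\ref{lemma:approx} applies to $\phi$ and gives elements $v_k=(q-z\Unit)\,a_k$ with
  \begin{equation*}
    \norm{\Unit-v_k}_\omega^2+\norm{x-xv_k}_\omega^2
    =\gamma^2\norm{\Unit-v_k}_\phi^2\longrightarrow0\,.
  \end{equation*}
  So $v_k\to\Unit$ and $xv_k\to x$ for $\norm{\,\cdot\,}_\omega$, and \eqref{eq:cs} yields
  \begin{equation*}
    \omega(x)=\lim_{k\to\infty}\omega(v_k^*\,xv_k)
    =\lim_{k\to\infty}\omega(a_k^*\,h_qx\,a_k)\ge0\,.
  \end{equation*}
  Hence $h_q\in\Scal$ by Proposition~\ref{proposition:cancel}. Replacing $q$ by $2q$ only
  multiplies the series in \eqref{eq:stieltjes} by $2^{-1/2}$, so also $h_{2q}\in\Scal$.
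  As $4h_q-h_{2q}=4q+6\cdot\Unit$, it follows that $q\in\Scal$.
\end{proof}

An element $q\in\AH$ is \emph{coercive} if $q\gtrsim\epsilon\Unit$ for some $\epsilon>0$.
Given a non-empty set $Q'$ of coercive elements, let $Q$ consist of all products
$\lambda q_1'\cdots q_N'$ with $\lambda\ge1$, $N\ge1$ and $q_1',\dots,q_N'\in Q'$, and put
\begin{equation*}
  Q^\downarrow:=\{\,a\in\A\mid\text{for each }q\in Q\text{ there is }r\in Q
  \text{ with }a^*q^2a\lesssim r^2\,\}\,.
\end{equation*}
(The additional condition on $aq^2a^*$ in \cite{S} is the same one, as $\A$ is commutative.)

\begin{definition}\label{definition:many}
  An abstract $O^*$-algebra $(\A,\Omega)$ has \emph{sufficiently many Stieltjes states} if
  $Q'$ can be chosen such that all states are Stieltjes states for all elements of $Q'$,
  and such that $\QP:=Q^\downarrow\cap\AP$ is strongly dense in $\AP$.
\end{definition}

\begin{theorem}[Sch\"otz]\label{theorem:main}
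  If a commutative abstract $O^*$-algebra $(\A,\Omega)$ is downwards closed and has
  sufficiently many Stieltjes states, then
  $\PureStates(\A,\Omega)=\Characters(\A,\Omega)$.
\end{theorem}
\begin{proof}
  In view of Proposition~\ref{proposition:easy}, we have to show that $\Scal=\A$ for every
  pure state $\omega$. Choose $Q'$ as in Definition~\ref{definition:many}. Then
  $Q'\subseteq\Scal$ by Proposition~\ref{proposition:scalar}, and $\omega>0$ on $Q'$ by
  coercivity. Since $\Scal$ is an algebra on which $\omega$ is multiplicative, it follows
  that $Q\subseteq\Scal$ and that $\omega>0$ on $Q$.

  Let $a\in\QP$ and choose $q,r\in Q$ with $a^*q^2a\lesssim r^2$. For all $b\in\A$,
  \begin{equation*}
    \omega(q)^2\norm{ab}_\omega^2=\omega(b^*a^*q^2ab)
    \le\omega(b^*r^2b)=\omega(r)^2\norm{b}_\omega^2\,,
  \end{equation*}
  so $\norm{ab}_\omega\le C\norm{b}_\omega$ with $C:=\omega(r)/\omega(q)$. If
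  $\norm{b}_\omega=1$, then \eqref{eq:cs} and iteration give
  $(b\acts\omega)(a^n)\le\norm{a^nb}_\omega\le C^n$. Thus $\omega$ is a Stieltjes state for
  $a$, and a second application of Proposition~\ref{proposition:scalar} shows that
  $a\in\Scal$.

  So $\Scal$ contains $\QP$. Being strongly closed by Lemma~\ref{lemma:scalars}, it
  contains $\AP$, and this cone spans $\A$.
\end{proof}

The proof uses Definition~\ref{definition:many} only for the pure state $\omega$ at hand.
The set $Q'$ may therefore depend on $\omega$, no other state has to be a Stieltjes state,
and density of $\QP$ in $\AP$ is needed only for the seminorm $\norm{\,\cdot\,}_\omega$.
In this weaker form the condition is also necessary: a character $\omega$ fulfils it with
$Q'=\{\Unit\}$, because $\norm{a-\omega(a)\Unit}_\omega=0$ and $\omega(a)\Unit\in\QP$ for
all $a\in\AP$.

\begin{thebibliography}{10}

\bibitem{BM}
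Bucy, R. S., Maltese, G.:
\emph{A Representation Theorem for Positive Functionals on Involution Algebras},
Math. Ann. 162, 364--367 (1966)

\bibitem{C}
Carleman, T.:
\emph{Les fonctions quasi analytiques},
Gauthier-Villars, Paris, 1926

\bibitem{J}
Jorgensen, P. E. T.:
\emph{Off-diagonal terms in symmetric operators},
J. Math. Phys. 41, 2337--2349 (2000)

\bibitem{MM}
Masson, D., McClary, W. K.:
\emph{Classes of $C^\infty$ Vectors and Essential Self-Adjointness},
J. Funct. Anal. 10, 19--32 (1972)

\bibitem{SS}
Schm\"udgen, K., Sch\"otz, M.:
\emph{Positivstellens\"atze for semirings},
Math. Ann. 389 (2024)

\bibitem{S}
Sch\"otz, M.:
\emph{On Characters and Pure States of $^*$-Algebras},
arXiv:1801.05451

\bibitem{SGN}
Sch\"otz, M.:
\emph{Gelfand--Naimark Theorems for Ordered $^*$-Algebras},
arXiv:1906.08752

\bibitem{SR}
Sch\"otz, M.:
\emph{Associativity and Commutativity of Partially Ordered Rings},
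arXiv:2303.03627

\bibitem{Wi}
Wienholtz, E.:
\emph{Halbbeschr\"ankte partielle Differentialoperatoren zweiter Ordnung vom elliptischen
Typus},
Math. Ann. 135, 50--80 (1958)

\bibitem{Wo}
Wouk, A.:
\emph{Difference equations and $J$-matrices},
Duke Math. J. 20, 141--159 (1953)

\end{thebibliography}
\end{document}
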